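\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tp}{{\mathsf{T}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Ext-distinction via the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yang's computation of the relative extension groups of the discrete series of a $p$-adic $\GL_{2n}$, for the linear pair and for the symplectic pair. One argument covers both. The Fourier transform on a standard representation of the subgroup reduces the problem to the stabilizer of a vector, where it is solved by comparing central characters.
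\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $F$ be a $p$-adic field, $G=\GL_{2n}(F)$, and $H$ a symmetric subgroup of $G$. Following Prasad \cite{Pra}, one studies the space $\Hom_H(\pi,\BC)$ of periods of a smooth representation $\pi$ together with its derived functors. A conjecture of Wan \cite{Wan} expresses their Euler characteristic in terms of the character of $\pi$. With this motivation, Yang \cite{Yang} determined all the extension groups of the discrete series for two choices of $H$. We give a simpler proof of these two theorems. For their applications to Wan's conjecture and to relatively supercuspidal representations, which we do not revisit, see \cite{Yang}.

\subsubsection{The linear case}

Here $H=\GL_n(F)\times\GL_n(F)$, and $Z$ is the center of $G$.

\begin{thm}[Yang]\label{thm:linear}
If $\pi$ is a discrete series representation of $G$ on which $Z$ acts trivially, then $\Ext^i_{H/Z}(\pi,\BC)=0$ for every $i>0$.
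\end{thm}

The proof in \cite{Yang} is an induction on the length of the segment of $\pi$. It uses the geometric lemma, the classification of the $H$-orbits on Grassmannians with their modulus characters, several Hochschild--Serre spectral sequences, and a non-distinction theorem of Matringe \cite{Mat14}.

\subsubsection{The symplectic case}

Here $H=\Sp_{2n}(F)$.

\begin{thm}[Yang]\label{thm:symplectic}
Write $2n=kd$, and let $\St_k(\rho)$ be the generalized Steinberg representation attached to an irreducible cuspidal representation $\rho$ of $\GL_d(F)$. Then
\[
\Ext^i_H(\St_k(\rho),\BC)\cong
\begin{cases}
\BC & \text{if $k=2$ and $i=1$},\\
0 & \text{otherwise}.
\end{cases}
\]
\end{thm}

The proof in \cite{Yang} first treats Zelevinsky's segment representations and their products, by the geometric lemma. It then resolves $\St_k(\rho)$ by such products and determines the differentials of the resulting spectral sequence. It relies on the results of Heumos--Rallis \cite{HR} and Mitra--Offen--Sayag \cite{MOS} in degree zero.

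\medskip

Our proof uses no geometric lemma, no spectral sequence and no earlier result on distinction. Every orbit computation in it comes down to the transitivity of $\GL_m$ or $\Sp_{2m}$ on nonzero vectors. About the representations we need only the Jacquet modules of $\St_k(\rho)$ and, for $k=2$ in Theorem \ref{thm:symplectic}, the Whittaker model of $\rho$.

There are two steps. Let $L=H$ in the linear case and $L=F^\times\times H$ in the symplectic case. Let $R$ be the stabilizer of a nonzero vector in a standard representation $V$ of $L$. We first tensor $\pi$ with $C_c^\infty(V)$ and evaluate at the origin, before and after Fourier transform. This gives an exact sequence
\begin{equation}\label{eq:main}
\cdots\to\Ext^{i-1}_R(\pi,\delta_R)\to\Ext^i_L(\pi,\BC)\to
\Ext^i_R(\pi^\iota,\BC)\to\Ext^i_R(\pi,\delta_R)\to\cdots,
\end{equation}
where $\pi^\iota$ is the twist of $\pi$ by an involution. We then compute the groups over $R$ by lowering the rank one step at a time. At each step the error term vanishes because of its central character. The process ends at the trivial group in the linear case, and at $F^\times$ in the symplectic case.

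Both steps have precedents in degree zero. The first is a homological version of the argument, in the style of Tate's thesis, that relates distinction to exceptional poles of zeta integrals; see Matringe \cite{Mat10,Mat15}. The second is the mirabolic method of Bernstein and Zelevinsky \cite{BZ76,BZ77}. For $\Hom$ spaces it was applied to the linear pair by Matringe \cite{Mat12,Mat14}, following Kable \cite{Kab}. Its symplectic form appears in \cite{JR}, \cite{DP}, \cite[\S9.5]{SV} and \cite{Muk}. Mirabolic filtrations were used to study extension groups for $(\GL_{n+1},\GL_n)$ in \cite{Pra,CS}. What we add is the sequence \eqref{eq:main}, and the observation that for discrete series all error terms vanish for both of the characters $\mathbf 1$ and $\delta_R$ occurring in it.

Section \ref{sec:prelim} contains the homological algebra and Section \ref{sec:fourier} the two steps in general form. Section \ref{sec:GL} states the facts on $\GL_n(F)$ that we use. The theorems are proved in Sections \ref{sec:symplectic} and \ref{sec:linear}.

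\section{Preliminaries}\label{sec:prelim}

Groups are $\sigma$-compact $\ell$-groups, and representations are smooth and complex. Extension groups are taken in the category of all smooth representations of the indicated group, and are zero in negative degrees. Compact induction $\ind$ and the coinvariants $\tau_U$ and $\tau_{U,\psi}$ are \emph{not} normalized. The modulus character $\delta_R$ follows the usual convention: if $R=L\ltimes N$ with $L$ unimodular and $N$ unipotent over $F$, then $\delta_R(l)=|\det(\operatorname{Ad}(l)|_{\operatorname{Lie}N})|$.

The first lemma is standard; see \cite[\S2]{Pra}.

\begin{lem}\label{lem:standard}
Let $\chi$ be a character of $L$. The following hold for all $i$.
\begin{enumerate}
\item If a central element $z\in L$ acts on $\tau$ by a scalar other than $\chi(z)$, then $\Ext^i_L(\tau,\chi)=0$.
\item If $N$ is unipotent and $\chi$ is extended trivially to $N$, then
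$\Ext^i_{L\ltimes N}(\tau,\chi)\cong\Ext^i_L(\tau_N,\chi)$.
\item If $L$ is unimodular and $R\subset L$ is closed, then
$\Ext^i_L(\ind_R^L\sigma,\chi)\cong\Ext^i_R(\sigma,\delta_R\chi)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the actions of $z$ on $\Ext^i$ through the two arguments agree. For (2), the functor $\tau\mapsto\tau_N$ is exact and is left adjoint to inflation, which is exact. For (3), combine the symmetry $\Ext^i(\tau,\sigma^\vee)\cong\Ext^i(\sigma,\tau^\vee)$ with $(\ind_R^L\sigma)^\vee\cong\Ind_R^L(\delta_R\sigma^\vee)$ and Frobenius reciprocity.
\end{proof}

The second lemma removes a central torus; compare \cite{CF} and \cite[\S2]{Yang}.

\begin{lem}\label{lem:center}
Let $Z\cong F^\times$ be a closed central subgroup of $L$. Suppose that some continuous surjective homomorphism $v\colon L\to\BZ$ is nontrivial on $Z$. Then for every representation $\tau$ of $L/Z$,
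\[
\Ext^i_L(\tau,\BC)\cong\Ext^i_{L/Z}(\tau,\BC)\oplus\Ext^{i-1}_{L/Z}(\tau,\BC).
\]
In particular, $\Ext^i_{F^\times}(\BC,\BC)$ is $\BC$ for $i=0,1$ and is zero otherwise.
\end{lem}

\begin{proof}
Let $P_\bullet$ be a projective resolution of $\tau$ over $L/Z$. Its terms are projective over $L^0=\ker v$, because $L^0\to L/Z$ has compact kernel and open image. Let $l\in L$ act on $A=\BC[X^{\pm1}]$ by $X^{v(l)}$. Then $P_i\otimes A\cong\ind_{L^0}^LP_i$ is projective over $L$, so the cone of $X-1$ on $P_\bullet\otimes A$ is a projective resolution of $\tau$ over $L$.

On the complex $\Hom_L(P_\bullet\otimes A,\BC)=\Hom_{L^0}(P_\bullet,\BC)$, the operator $X$ acts as a generator of the finite cyclic group $L/L^0Z$. This complex is therefore the direct sum of $\Hom_{L/Z}(P_\bullet,\BC)$, on which $X-1$ is zero, and a subcomplex on which $X-1$ is invertible. The formula follows.
\end{proof}

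\section{The Fourier transform}\label{sec:fourier}

Let a unimodular group $L$ act linearly, on the right, on a nonzero finite dimensional $F$-vector space $V$. We assume that:
\begin{itemize}
\item $L$ is transitive on $V\setminus\{0\}$;
\item a central subgroup $Z\cong F^\times$ of $L$ acts on $V$ by scalar multiplication;
\item there are an involution $\iota$ of $L$ preserving $Z$ and a nondegenerate bilinear form on $V$ such that $\langle xl,y\iota(l)\rangle=\langle x,y\rangle$.
\end{itemize}
Let $R$ be the stabilizer of a nonzero vector, and write $\pi^\iota=\pi\circ\iota$. Fix a nontrivial character $\psi$ of $F$.

\begin{prop}\label{prop:fourier}
For every representation $\pi$ of $L/Z$ there is a long exact sequence \eqref{eq:main}.
\end{prop}

\begin{proof}
Let $L$ act on $\CS=C_c^\infty(V)$ by $(lf)(x)=f(xl)$, and put $\alpha(l)=|\det(l|_V)|$. The Haar measure of $V$ gives a nonzero $L$-map from $C_c^\infty(V\setminus\{0\})=\ind_R^L\BC$ to $\alpha^{-1}$, so $\delta_R=\alpha|_R$ by Lemma \ref{lem:standard}(3). For any representation $\tau$ of $L$, evaluation at $0$ gives an exact sequence
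\begin{equation}\label{eq:ev}
0\to\ind_R^L(\tau|_R)\to\tau\otimes\CS\to\tau\to0.
\end{equation}
For $\tau=\pi$, its long exact sequence is \eqref{eq:main} with $\Ext^i_L(\pi\otimes\CS,\BC)$ in place of $\Ext^i_R(\pi^\iota,\BC)$. It remains to identify these two groups.

The Fourier transform $\widehat f(y)=\int_Vf(x)\psi(\langle x,y\rangle)\,dx$ satisfies
\[
\widehat{lf}(y)=\alpha(l)^{-1}\widehat f(y\iota(l)).
\]
As $\alpha\circ\iota=\alpha^{-1}$, it is an isomorphism $\CS\cong(\alpha\CS)^\iota$. Hence
\[
\Ext^i_L(\pi\otimes\CS,\BC)\cong\Ext^i_L(\alpha\pi^\iota\otimes\CS,\BC).
\]
Now use \eqref{eq:ev} with $\tau=\alpha\pi^\iota$. The group $Z$ acts on this $\tau$ by a nontrivial character, so $\Ext^*_L(\tau,\BC)=0$. The right side is thus $\Ext^i_R(\alpha\pi^\iota,\delta_R)=\Ext^i_R(\pi^\iota,\BC)$.
\end{proof}

The next lemma is the step that lowers the rank. Its notation is independent of the above.

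\begin{lem}\label{lem:descent}
Let a unimodular group $L$ act on a unipotent group $U$, and let $N\subset U$ be an $L$-stable closed normal subgroup such that $U/N$ is an $F$-vector space. Assume that $L$ is transitive on the nontrivial characters of $U/N$. Let $\psi$ be one of them, and $R\subset L$ its stabilizer. Let $\tau$ be a representation of $L\ltimes U$ and $\chi$ a character of $L$. If $\Ext^*_L(\tau_U,\chi)=0$, then
\[
\Ext^i_{L\ltimes N}(\tau,\chi)\cong\Ext^i_R(\tau_{U,\psi},\delta_R\chi)\qquad\text{for all }i.
\]
\end{lem}

\begin{proof}
By Fourier transform on $U/N$, the module $\tau_N$ is the space of compactly supported sections of an $L$-equivariant $\ell$-sheaf on the dual group of $U/N$, whose stalk at a character $\xi$ is $\tau_{U,\xi}$ (see \cite[\S\S1, 2, 5]{BZ76}). The dual group consists of the open orbit of $\psi$ and the trivial character. So there is an exact sequence of $L$-modules
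\[
0\to\ind_R^L\tau_{U,\psi}\to\tau_N\to\tau_U\to0.
\]
Apply $\Ext^*_L(-,\chi)$ and parts (2) and (3) of Lemma \ref{lem:standard}.
\end{proof}

\section{Representation theory of $\GL_n(F)$}\label{sec:GL}

\subsection{Notations}

Put $G_m=\GL_m(F)$ and $\nu=|\det|$. Let $Y_m\subset G_m$ be the group of upper triangular unipotent matrices. We also write $\psi$ for the character $u\mapsto\psi(\sum_a u_{a,a+1})$ of $Y_m$ and for its restrictions. If $\rho$ is an irreducible cuspidal representation of $G_d$, then by a theorem of Gelfand and Kazhdan \cite[Theorem 4.4]{BZ77},
\begin{equation}\label{eq:whittaker}
\dim\rho_{Y_d,\psi}=1.
\end{equation}

\subsection{Segments}

The representation $\St_k(\rho)$ of $G_{kd}$ is the irreducible quotient of the normalized induced representation $\nu^{(1-k)/2}\rho\times\cdots\times\nu^{(k-1)/2}\rho$. The discrete series consists of the $\St_k(\rho)$ with $\rho$ unitary \cite[Theorem 9.3]{Zel}.

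By \cite[Proposition 9.5]{Zel}, the \emph{normalized} Jacquet module of $\St_k(\rho)$ along a block upper triangular parabolic subgroup is zero unless $d$ divides all the block sizes. For blocks $(rd,(k-r)d)$ it is
\begin{equation}\label{eq:jac2}
\nu^{(k-r)/2}\St_r(\rho)\boxtimes\nu^{-r/2}\St_{k-r}(\rho).
\end{equation}
Consequently, for blocks $(rd,(k-2r)d,rd)$ it is
\begin{equation}\label{eq:jac3}
\nu^{(k-r)/2}\St_r(\rho)\boxtimes\St_{k-2r}(\rho)\boxtimes\nu^{-(k-r)/2}\St_r(\rho),
\end{equation}
where the middle factor is omitted if $k=2r$.

\section{The symplectic pair}\label{sec:symplectic}

Let $\Sp_{2m}=\{h\in G_{2m}:h^\tp J_mh=J_m\}$. Here $J_m=\left(\begin{smallmatrix}0&w\\-w&0\end{smallmatrix}\right)$, and $w$ is the antidiagonal permutation matrix of size $m$.

\subsection{The orbit analysis}

For $0\le m\le n$ put $L_m=F^\times\times\Sp_{2m}$. Embed $L_{m-1}$ in $L_m$ by $(t,h)\mapsto(t,\diag(t,h,t^{-1}))$. The homomorphisms
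\[
L_m\to G,\qquad(t,h)\mapsto\diag(tI_{n-m},h,t^{-1}I_{n-m})
\]
are compatible with these embeddings, and $L_m$ acts on representations of $G$ through them. In particular, the first factor of $L_n=F^\times\times H$ acts trivially.

For $m\ge1$, regard $G_{2m}$ as the middle block of $G$, and put
\[
U_m=\left\{\begin{pmatrix}1&x&c\\&I_{2m-2}&y\\&&1\end{pmatrix}\right\}\subset G_{2m},
\qquad N_m=U_m\cap\Sp_{2m}.
\]
The group $L_m$ acts on row vectors $\xi\in F^{2m}$ by $\xi\mapsto t\xi h$, transitively on the nonzero ones. The stabilizer of $(0,\dots,0,1)$ is $R_m=L_{m-1}\ltimes N_m$, and its modulus character is $\delta_m=|t|^{2m}$.

We have $N_1=U_1$. For $m\ge2$, the subgroup $N_m$ is the kernel of the surjective homomorphism
\[
p\colon U_m\to F^{2m-2},\qquad p(u)=y+J_{m-1}^{-1}x^\tp.
\]
Conjugation by $(t,h)\in L_{m-1}$ sends $(x,y)$ to $(txh^{-1},thy)$, and hence $p(u)$ to $th\,p(u)$. The characters of $U_m/N_m$ are $u\mapsto\psi(\xi\,p(u))$ with $\xi$ a row vector. The choice $\xi=(0,\dots,0,1)$ gives $\psi(x_1+y_{2m-2})=\psi(u)$. So $L_{m-1}$ is transitive on the nontrivial characters of $U_m/N_m$, and the stabilizer of $\psi$ is $R_{m-1}$.

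\subsection{Extensions of essentially square-integrable representations}

Let $\pi=\St_k(\rho)$, where $\rho$ need not be unitary.

\begin{prop}\label{prop:symplectic}
Let $s\in\{0,1\}$. Then $\Ext^i_{R_n}(\pi,\delta_n^s)\cong\BC$ if $k=2$, $s=1$ and $i\in\{0,1\}$. In all other cases this group is zero.
\end{prop}

\begin{proof}
Put $\pi_n=\pi$ and $\chi_n=\delta_n^s$. For $n\ge m\ge2$ define
\[
\pi_{m-1}=(\pi_m)_{U_m,\psi},\qquad\chi_{m-1}=\delta_{m-1}\chi_m.
\]
For $a>m$, the groups $L_{m-1}$ and $U_m$ normalize $U_a$ and fix $\psi|_{U_a}$. So $\pi_m$ is a representation of $L_{m-1}\ltimes U_m$.

Fix $1\le m\le n$ and put $j=n-m+1$. The central element $z=(t,1)$ of $L_{m-1}$ maps to $\diag(tI_j,I_{2n-2j},t^{-1}I_j)\in G$. Since $2(m+\dots+n)=j(2n-j+1)$,
\[
\chi_m(z)=|t|^{\,j(2n-j+1)-2n(1-s)}.
\]
Let $P$ be the parabolic subgroup with blocks $(j,2n-2j,j)$, and $U_P$ its unipotent radical. Then $U_m\cdots U_n=(Y_j\times Y_j)\ltimes U_P$, with the two copies of $Y_j$ in the outer blocks, and
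\begin{equation}\label{eq:error}
(\pi_m)_{U_m}=(\pi_{U_P})_{Y_j\times Y_j,\psi}.
\end{equation}
This is zero unless $j=rd$ for an integer $r$, and then $1\le r\le k/2$. In that case $\delta_P^{1/2}(z)=|t|^{j(2n-j)}$, and $z$ acts on \eqref{eq:jac3} by $|t|^{j(k-r)}$. Hence $z$ acts on $\chi_m^{-1}\otimes(\pi_m)_{U_m}$ by $|t|^e$, where
\[
e=j(k-r-1)+2n(1-s).
\]
Both summands are nonnegative. So $e=0$ exactly when $s=1$, $k=2$ and $r=1$, and then $j=d=n$ and $m=1$.

For $m\ge2$, Lemma \ref{lem:standard}(1) therefore gives $\Ext^*_{L_{m-1}}((\pi_m)_{U_m},\chi_m)=0$. Applying Lemma \ref{lem:descent} for $m=n,\dots,2$, and then Lemma \ref{lem:standard}(2), we get
\[
\Ext^i_{R_n}(\pi_n,\chi_n)\cong\cdots\cong\Ext^i_{R_1}(\pi_1,\chi_1)
\cong\Ext^i_{F^\times}\bigl(\chi_1^{-1}\otimes(\pi_1)_{U_1},\BC\bigr).
\]
By the computation for $m=1$, the last group vanishes unless $k=2$ and $s=1$. In that case $F^\times$ acts trivially on $\chi_1^{-1}\otimes(\pi_1)_{U_1}$, and this space is one dimensional by \eqref{eq:error}, \eqref{eq:jac3} and \eqref{eq:whittaker}. The last assertion of Lemma \ref{lem:center} finishes the proof.
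\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symplectic}]
Apply Proposition \ref{prop:fourier} to $L=L_n$, $Z=F^\times\times\{1\}$ and $V=F^{2n}$, with $\iota(t,h)=(t^{-1},h)$ and $\langle\xi,\eta\rangle=\xi J_n\eta^\tp$. Here $R=R_n$ and $\pi^\iota=\pi$. By Proposition \ref{prop:symplectic} we have $\Ext^*_R(\pi,\BC)=0$. So Lemma \ref{lem:center}, with $v(t,h)=\val(t)$, and \eqref{eq:main} give
\[
\Ext^i_H(\pi,\BC)\oplus\Ext^{i-1}_H(\pi,\BC)\cong\Ext^i_L(\pi,\BC)\cong\Ext^{i-1}_R(\pi,\delta_R).
\]
If $k\ne2$, the right side is always zero. If $k=2$, it is zero for $i=0$ and for $i\ge3$, so $\Ext^*_H(\pi,\BC)$ is concentrated in degree $1$. Taking $i=1$ then gives $\Ext^1_H(\pi,\BC)\cong\BC$.
\end{proof}

\section{The linear pair}\label{sec:linear}

In this section $G_m$ is the upper left block of $G$, and the symbols $L_m,U_m,N_m,R_m$ denote the analogues of the groups above.

\subsection{The orbit analysis}

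For $0\le m\le2n$ put
\[
L_m=\{g\in G_m:g_{ab}=0\text{ whenever $a+b$ is odd}\}
\cong G_{\lceil m/2\rceil}\times G_{\lfloor m/2\rfloor}.
\]
After conjugating by a permutation matrix we may take $H=L_{2n}$. For $g\in H$, let $\alpha_m(g)$ be the value of $\nu$ on the block of $g$ whose indices have the parity of $m$.

For $m\ge1$, let $U_m\cong F^{m-1}$ consist of the elements of $Y_m$ that differ from the identity only in column $m$, and put $N_m=U_m\cap L_m$. The elements of $L_m$ with last row $(0,\dots,0,1)$ form the group $R_m=L_{m-1}\ltimes N_m$, whose modulus character is $\alpha_m|_{R_m}$. The group $R_1$ is trivial.

For $m\ge2$, the coordinates on $U_m/N_m$ are the entries $u_{am}$ with $a<m$ and $a\equiv m-1\pmod2$. On them $L_{m-1}$ acts by the standard representation of its block containing the index $m-1$. So $L_{m-1}$ is transitive on the nontrivial characters of $U_m/N_m$, and the stabilizer of $\psi(u)=\psi(u_{m-1,m})$ is $R_{m-1}$.

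\subsection{Vanishing of higher extension groups}

\begin{prop}\label{prop:linear}
Let $\pi=\St_k(\rho)$ with $\rho$ unitary, and let $s\in\{0,1\}$. Then $\Ext^i_{R_{2n}}(\pi,\alpha_{2n}^s)=0$ for all $i>0$.
\end{prop}

\begin{proof}
Put $\pi_{2n}=\pi$ and $\chi_{2n}=\alpha_{2n}^s$. For $2n\ge m\ge2$ define
\[
\pi_{m-1}=(\pi_m)_{U_m,\psi},\qquad\chi_{m-1}=\alpha_{m-1}\chi_m.
\]
As before, $\pi_m$ is a representation of $L_{m-1}\ltimes U_m$.

Fix $m\ge2$, put $l=m-1$ and $j=2n-l$, and let $z=tI_l\in L_l$ with $|t|\ne1$. The $j$ characters $\alpha_{2n},\alpha_{2n-1},\dots,\alpha_m$ take on $z$ the values $|t|^{\lfloor l/2\rfloor}$ and $|t|^{\lceil l/2\rceil}$ alternately, beginning with the former. Since $s\le1$,
\[
\chi_m(z)=|t|^e\qquad\text{with }e\le lj/2.
\]
On the other hand, $(\pi_m)_{U_m}$ is a quotient of $\pi_{U_P}$, where $U_P$ is the unipotent radical of the parabolic subgroup $P$ with blocks $(l,j)$. If it is nonzero, then $l=rd$ with $0<r<k$. By \eqref{eq:jac2} and $\delta_P^{1/2}(z)=|t|^{lj/2}$, the element $z$ then acts on it by a scalar of absolute value
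\[
|t|^{e'}\qquad\text{with }e'=lj/2+l(k-r)/2>lj/2.
\]
Thus $\Ext^*_{L_{m-1}}((\pi_m)_{U_m},\chi_m)=0$ by Lemma \ref{lem:standard}(1). Applying Lemma \ref{lem:descent} for $m=2n,\dots,2$, we get
\[
\Ext^i_{R_{2n}}(\pi_{2n},\chi_{2n})\cong\cdots\cong\Ext^i_{R_1}(\pi_1,\chi_1).
\]
The last group vanishes for $i>0$ because $R_1$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Apply Proposition \ref{prop:fourier} to $L=H$, with $Z$ the center of $G$ and $V\cong F^n$ the space of row vectors supported on the even indices. Take $\iota(g)=(g^\tp)^{-1}$ and $\langle\xi,\eta\rangle=\xi\eta^\tp$. Then $R=R_{2n}$ and $\delta_R=\alpha_{2n}|_R$.

Since $\iota$ is an automorphism of $G$, the representation $\pi^\iota$ is also in the discrete series. By Proposition \ref{prop:linear}, both $\Ext^i_R(\pi,\delta_R)$ and $\Ext^{i+1}_R(\pi^\iota,\BC)$ vanish for $i>0$. So \eqref{eq:main} gives $\Ext^{i+1}_H(\pi,\BC)=0$ for $i>0$. By Lemma \ref{lem:center}, with $v=\val\circ\det$, this group contains $\Ext^i_{H/Z}(\pi,\BC)$ as a direct summand.
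\end{proof}

\end{document}
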